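\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}{Observation}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}{^{\circ}}

\title{Stabbing Pairwise Intersecting Disks by Four Points:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danzer and Stach\'o proved that four points suffice to stab any set of pairwise intersecting disks in the plane, and Carmi, Katz, and Morin showed how to find such points in linear time. All three proofs are long. We give a short proof of the full result, including the running time. We map the disks to caps on a sphere so that the smallest cap is as large as possible, and stab the caps by the vertices of a regular or nearly regular tetrahedron. There are three cases, all settled by one convexity observation. As a warmup, we obtain six stabbing points in a few lines.
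\end{abstract}

\section{Introduction}

A set $S$ of points \emph{stabs} a set of disks if each of the disks contains at least one point of $S$. Throughout, $D$ consists of $n$ closed disks in the plane, every two of which intersect.

By Helly's theorem~\cite{Helly}, one point is enough when every three of the disks meet. Three points are enough when the disks are congruent~\cite{HD}. Danzer~\cite{Danzer} and Stach\'o~\cite{Stacho} showed that four are always enough. Carmi, Katz, and Morin~\cite{CKM} gave a third proof, and with it the algorithmic half of the following theorem.

\begin{theorem}\label{thm:main}
$D$ can be stabbed by four points, and such points can be found in $O(n)$ time.
\end{theorem}

None of these proofs is easy to check. According to Har-Peled et~al.~\cite{HP}, on whose account of the two older proofs we rely, Danzer's argument depends on a computer verification and Stach\'o's on a lengthy case analysis. The paper~\cite{CKM} has 34 pages and treats eight configurations of stabbing points, with further cases according to the position and size of the disk to be stabbed. Simple arguments are known for five points~\cite{HP,CKM,BBW}.

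We give a short proof of Theorem~\ref{thm:main}. Its general plan comes from~\cite{CKM}: normalize the input by solving an LP-type problem, and then use the fact that every disk meets the disks that determine the optimum. The difference is in the normalization. We move to the sphere and maximize the radius of the smallest cap, a problem that Bern and Eppstein~\cite{BE} studied for graph drawing and meshing. After this step every cap is large, so disks of different sizes no longer need separate treatment. The other tools are classical, namely the computation behind Jung's theorem~\cite{Jung} and polarity with respect to the sphere. The numerical work consists of checking four points in $\mathbb R^3$ and evaluating two explicit functions at a few arguments.

The number four cannot be lowered. The first example, with 21 disks, was given by Gr\"unbaum~\cite{Grunbaum}, and smaller ones appear in~\cite{Danzer,HP}. The bound also holds for infinite sets of disks. Indeed, the quadruples that stab a given disk form a closed subset of the compact space $(\mathbb R^2\cup\{\infty\})^4$, and any finitely many of these subsets intersect.

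\section{The Setup and Preliminaries}

We assume that the disks of $D$ have no common point. In particular, their radii are positive. Distances and radii on the unit sphere are angular, and caps are closed. We use the constants
\[
\alpha=\arcsin(1/3)\approx19.47\dg,\qquad \theta_0=\arccos(1/\sqrt3)\approx54.74\dg .
\]

Given $q\in\mathbb R^2$ and $t>0$, we map the plane to the unit sphere by $y\mapsto z=(y-q)/t$, followed by the inverse stereographic projection $z\mapsto(2z,|z|^2-1)/(|z|^2+1)$. This turns $D$ into a set $\mathcal C$ of pairwise intersecting caps. It suffices to stab $\mathcal C$, since the only point of the sphere without a preimage lies in no cap.

\begin{lemma}\label{lem:normal}
We can choose $q$ and $t$ so that the smallest radius $\theta$ of a cap in $\mathcal C$ is less than $90\dg$, and the origin lies in the convex hull of the centers of the caps of radius $\theta$.
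\end{lemma}

\begin{proof}
For $(q,t)=(0,1)$, the disk $d$ with center $c$ and radius $r$ is mapped to the cap $\{p:\ip{p}{a_d}\ge b_d\}$, where
\[
a_d=\frac{(2c,\ |c|^2-r^2-1)}{2r},\qquad b_d=\frac{|c|^2-r^2+1}{2r},\qquad |a_d|^2=1+b_d^2 .
\]
The center of this cap is $a_d/|a_d|$, and the cotangent of its radius is $b_d$. For general $(q,t)$ the cotangent is therefore
\[
f_d(q,t)=\frac{|c-q|^2-r^2+t^2}{2rt}.
\]
Let $F=\max_d f_d$ and $m(q)=\max_d(|c-q|^2-r^2)$. The function $m$ is continuous and positive, and it tends to infinity with $|q|$. Moreover, $F\ge(m(q)+t^2)/(2r_{\max}t)$, where $r_{\max}$ is the largest radius in $D$. Thus $F$ has compact sublevel sets and attains a positive minimum. We choose $(q,t)$ to attain it, which gives $\theta<90\dg$.

After translating and scaling $D$, we have $(q,t)=(0,1)$. The gradient of $f_d$ at this point is $-a_d$. If the origin were outside the convex hull in the statement, some direction would have positive inner product with $a_d$ whenever $f_d(0,1)=F(0,1)$. A small step in this direction would decrease $F$.
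\end{proof}

Fix such $q$ and $t$. By Carath\'eodory's theorem, there are caps of radius $\theta$ in $\mathcal C$, not necessarily distinct, whose centers $v_1,\dots,v_4$ satisfy
\[
\sum_j\lambda_jv_j=0,\qquad \sum_j\lambda_j=1,\qquad \lambda_1,\lambda_2,\lambda_3\ge\lambda_4\ge0 .
\]
Since these caps intersect, $\dist(v_i,v_j)\le2\theta$.

We call a point $w$ of the sphere \emph{free} if the open hemisphere centered at $w$ contains no cap of $\mathcal C$. The free points form a closed set. Since the caps pairwise intersect, \emph{at least one of any two antipodal points is free}.

We denote by $T(\beta)$ the set consisting of the south pole and the three points of latitude $\beta$ and longitudes $0\dg,120\dg,240\dg$. The points of $T(\alpha)$ are the vertices of a regular tetrahedron.

\paragraph{Base setting.}
When $\theta<63\dg$, we rotate the sphere and relabel $v_1,v_2,v_3$ as in the next lemma. We then write $\delta$ for the distance from $v_4$ to the south pole.

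\begin{lemma}\label{lem:base}
Let $\theta<63\dg$. We may assume that $v_1,v_2,v_3$ have a common latitude $\eta\in[0,\alpha]$, and that their longitudes differ from $0\dg,120\dg,240\dg$, respectively, by at most
\[
\Delta=\Delta(\theta,\eta)=2\arcsin\frac{\sin\theta}{\cos\eta}-120\dg .
\]
In particular $\Delta\ge0$. If $\eta>0$, then $\cos\delta\ge3\sin\eta$.
\end{lemma}

\begin{proof}
The flat triangle $v_1v_2v_3$ contains the point $-\mu v_4$, where $\mu=\lambda_4/(1-\lambda_4)\le1/3$. Every point on its sides has norm at least $\cos\theta>1/3$. Hence the triangle is non-degenerate, and its point nearest to the origin is an interior point of norm at most $1/3$. Rotate so that the triangle is horizontal, at height $\sin\eta\in[0,1/3]$. The height of $-\mu v_4$ is $\mu\cos\delta=\sin\eta$, which gives the last assertion.

The vertical axis passes through the interior of the triangle, so the gaps $G_1\ge G_2\ge G_3$ between the three longitudes are less than $180\dg$. The longest side has length $2\cos\eta\sin(G_1/2)\le2\sin\theta$. Therefore $120\dg\le G_1\le120\dg+\Delta$, and $G_2\ge(360\dg-G_1)/2\ge120\dg-\Delta$. Give longitude $0\dg$ to the vertex between the gaps $G_1$ and $G_2$.
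\end{proof}

In the base setting, we denote by $\varepsilon$ the largest of the distances from $v_1,v_2,v_3$ to the corresponding points of $T(\alpha)$.

\section{Stabbing by Six Points}

As a warmup, we show that all caps are large. Since $\ip{v_i}{v_j}\ge\cos2\theta$ and $\sum_j\lambda_j^2\ge1/4$,
\[
0=\Bigl|\sum_j\lambda_jv_j\Bigr|^2\ \ge\ \cos2\theta+(1-\cos2\theta)\sum_j\lambda_j^2\ \ge\ \frac{1+3\cos2\theta}{4}=\frac{3\cos^2\theta-1}{2}.
\]
Hence $\theta\ge\theta_0$, a bound that we use from now on. Every unit vector has a coordinate of absolute value at least $1/\sqrt3=\cos\theta_0$. Thus the six points $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$ stab $\mathcal C$.

\section{Stabbing by Four Points --- The Algorithm}

\subsection{Outline and Intuition}

A large cap that misses the vertices of an inscribed tetrahedron must sit over one of its faces. There are three ways to rule out a face. The face may be too small for a cap of radius $\theta$. The center of a hemisphere above it may be free. Or the opposite vertex may be so close to some $v_j$ that a cap over the face cannot reach the cap centered at $v_j$.

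If $\theta$ is large, we make one face small and rule out the other three by free points. Otherwise $v_1,v_2,v_3$ form a nearly equilateral triangle, and they rule out three faces of a regular tetrahedron. If this triangle is near the equator, we may place the fourth vertex at either pole, and a free pole rules out the last face. If it is not, then $v_4$ is near the south pole and rules out that face.

\subsection{The Algorithm}

If the disks have a common point, return it. Otherwise compute $\mathcal C$, $\theta$, and $v_1,\dots,v_4$, and choose $S$ as follows.

\begin{itemize}
\item $\theta\ge63\dg$: Find three free vertices of a regular tetrahedron (Observation~\ref{obs:free}). Rotate the sphere so that they have latitude $-\alpha$ and longitudes $60\dg,180\dg,300\dg$. Set $S=T(\arcsin\frac5{11})$.

\item $\theta<63\dg$: Pass to the base setting.
\begin{enumerate}
\item $\eta\le12\dg$: If the north pole is free, set $S=T(\alpha)$. Otherwise, let $S$ be the mirror image of $T(\alpha)$ in the plane of the equator.
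\item $\eta>12\dg$: Obtain $S$ by rotating $T(\alpha)$ through the angle $\max\{0,(\delta-\varepsilon)/2\}$, so that its south pole moves towards $v_4$ along a great circle.
\end{enumerate}
\end{itemize}

Return the preimage of $S$ in the plane.

\subsection{Running Time}

As usual, we work with real numbers and solve algebraic problems of constant size in constant time. We use the following result of Chazelle and Matou\v sek~\cite{CM}, as do~\cite{CKM,HP}. An LP-type problem with $n$ constraints and bases of bounded size can be solved deterministically in $O(n)$ time, under two conditions. Violation tests must take constant time. Also, for any $k$ constraints, one must be able to list in $k^{O(1)}$ time a family of subsets that includes the set of violators, among these constraints, of each basis.

We apply this result twice. First we minimize the strictly convex function $m(q)$. This gives either a common point of $D$ or three disks with no common point. Then we minimize $F$, keeping these three disks in every subproblem so that its minimum is attained. The sublevel sets of $f_d$ are balls intersected with the halfspace $t>0$, so the minimizer is again unique. Uniqueness makes both problems LP-type, and by Helly's theorem their bases have at most four elements. In both, the violators of a basis are the disks for which $(c,r,|c|^2-r^2)$ lies in a certain halfspace of $\mathbb R^4$, so the two conditions hold.

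The final basis and the three fixed disks have the same minimizer as $D$. Applying the proof of Lemma~\ref{lem:normal} to these at most seven disks, we find $v_1,\dots,v_4$ and their weights in constant time. Testing whether a point is free takes $O(n)$ time, as does Observation~\ref{obs:free}. The total is $O(n)$.

\section{Correctness}

We complete the proof of Theorem~\ref{thm:main} by showing that $S$ stabs $\mathcal C$. Suppose that a cap $C\in\mathcal C$ misses $S$. The observations used below are proved in Section~\ref{sec:obs}.

For $x\in\mathbb R^3$, let $K(x)$ be the set of points $p$ of the sphere with $\ip px\ge1$. If $|x|>1$, this is the cap with center $x/|x|$ and radius $\arccos(1/|x|)$. If $T$ consists of four points of the sphere with the origin in the interior of their convex hull, its \emph{polar tetrahedron} is $\{x:\ip px\le1\text{ for all }p\in T\}$.

\subsection{Proof of Case $\theta\ge63\dg$}

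Let $B$ be the ball of radius $11/5<1/\cos63\dg$ about the origin. The polar tetrahedron of $S$ has its top vertex at $(0,0,11/5)\in B$. Its three bottom vertices have height $-1$, distance $4\sqrt6/3$ from the vertical axis, and the longitudes of the three free points.

Let $A$ be the vertex given by Observation~\ref{obs:corner}. It lies outside $B$, so it is a bottom vertex. After a rotation about the vertical axis, $A$ and the corresponding free point $w$ are
\[
A=\Bigl(\tfrac{4\sqrt6}{3},\,0,\,-1\Bigr),\qquad w=\Bigl(\tfrac{2\sqrt2}{3},\,0,\,-\tfrac13\Bigr).
\]
Going from $A$ one third of the way to the top vertex, and $5/16$ of the way to each of the other two vertices, we reach
\[
a_1=\Bigl(\tfrac{8\sqrt6}{9},\,0,\,\tfrac1{15}\Bigr),\qquad a_2,a_3=\Bigl(\tfrac{17\sqrt6}{24},\,\pm\tfrac{5\sqrt2}{8},\,-1\Bigr).
\]
These points have squared norms less than $4.8$, so they lie in $B$. By Observation~\ref{obs:corner}, $C$ is covered by the caps $K(x)$ with $x\in\{A,a_1,a_2,a_3\}$.

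Each of these four points has $\ip xw>0$. Its component $x'$ orthogonal to $w$ has squared length $x_2^2+(x_1+2\sqrt2\,x_3)^2/9$, which is less than $0.03$ for $A$, $0.63$ for $a_1$, and $0.92$ for $a_2,a_3$. So every unit vector $p$ with $\ip pw\le0$ satisfies $\ip px\le|x'|<1$. Hence the four caps, and $C$ with them, lie in the open hemisphere centered at $w$. This is impossible, since $w$ is free.

\subsection{Proof of Case $\theta<63\dg$}

Put
\begin{equation}\label{eq:rho}
\chi=\arccos(\sqrt3\cos\theta),\qquad \rho=180\dg-\theta_0-2\theta+\chi .
\end{equation}
By Observation~\ref{obs:regular}, $C$ is at distance at least $\theta+\rho$ from some point $p\in S$. Since $C$ meets the cap of radius $\theta$ centered at each $v_j$,
\begin{equation}\label{eq:far}
\dist(p,v_j)\ge\rho\qquad\text{for } j=1,2,3,4 .
\end{equation}
We compare this with the following estimates, which are derived from Lemma~\ref{lem:base} in Appendix~\ref{app}.

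\begin{claim}\label{cl:numbers}
In the base setting:
\begin{enumerate}
\item[(a)] If $\eta\le12\dg$, then $\theta+\rho>90\dg$, and each of $v_1,v_2,v_3$ is at distance less than $\rho$ both from the corresponding point of $T(\alpha)$ and from the mirror image of that point.
\item[(b)] If $\eta>12\dg$, then $\varepsilon<\rho$ and $\delta+\varepsilon<2\rho$.
\end{enumerate}
\end{claim}

\paragraph{$\eta\le12\dg$.}
By (a) and \eqref{eq:far}, $p$ is the pole that belongs to $S$. Since $\theta+\rho>90\dg$, the cap $C$ lies in the open hemisphere centered at $-p$. But we chose $S$ so that $-p$ is free.

\paragraph{$\eta>12\dg$.}
A rotation moves no point by more than its angle. Hence every point of $S$ is within distance $\max\{\varepsilon,(\delta+\varepsilon)/2\}$ of the corresponding $v_j$, where the former south pole corresponds to $v_4$. By (b), this contradicts \eqref{eq:far}.

\section{Geometric Observations}\label{sec:obs}

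\begin{observation}\label{obs:corner}
Let $Q$ be the polar tetrahedron of $T$, and let $B$ be a ball about the origin of radius at most $1/\cos\theta$. Let $C$ be a cap of radius at least $\theta$ that misses $T$. Then $Q$ has a vertex $A\notin B$ such that, for any points $a_1,a_2,a_3\in B$, one on each edge of $Q$ at $A$,
\[
C\subseteq K(A)\cup K(a_1)\cup K(a_2)\cup K(a_3).
\]
\end{observation}

\begin{proof}
Every closed hemisphere meets $T$, so $C=K(x)$ for some $x$ with $|x|\ge1/\cos\theta$. Since $C$ misses $T$, the point $x$ is interior to $Q$. Thus some vertex $A$ has $\ip Ax>|x|^2$, whereas every $a\in B$ has $\ip ax\le|x|^2$. In particular $A\notin B$. As $x\in Q$, we can write $A-x=\sum_is_i(A-a_i)$ with $s_i\ge0$. Then
\[
\ip{A-x}{x}=\sum_is_i\ip{A-a_i}{x}\ \ge\ \Bigl(\sum_is_i\Bigr)\ip{A-x}{x},
\]
so $\sum_is_i\le1$, and $x$ is a convex combination of $A,a_1,a_2,a_3$. If $\ip px\ge1$, then one of these four points also has inner product at least $1$ with $p$.
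\end{proof}

\begin{observation}\label{obs:regular}
Let $T$ be the vertex set of an inscribed regular tetrahedron, let $\theta_0\le\theta\le63\dg$, and let $\rho$ be as in \eqref{eq:rho}. A cap of radius at least $\theta$ that misses $T$ is at distance at least $\theta+\rho$ from some point of $T$.
\end{observation}

\begin{proof}
The polar tetrahedron has vertices $-3p$, for $p\in T$. Let $A=-3p$ be the vertex given by Observation~\ref{obs:corner} for the ball of radius $1/\cos\theta$. The midpoint of an edge at $A$ has norm $\sqrt3$ and makes the angle $\theta_0$ with $A$ at the origin. Since $\sqrt3\le1/\cos\theta\le3$, there is a point $a_i$ of norm $1/\cos\theta$ between $A$ and this midpoint. It makes the angle $\chi$ with the midpoint, and hence the angle $\theta_0-\chi$ with $A$.

The cap $K(a_i)$ has radius $\theta$, so its distance from $p$ is $180\dg-(\theta_0-\chi)-\theta=\theta+\rho$. This is less than $109\dg$, because $\theta\ge\theta_0$ and $\chi<38.2\dg$. The distance of $K(A)$ from $p$ is $180\dg-\arccos(1/3)>109\dg$. These four caps cover the given one.
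\end{proof}

\begin{observation}\label{obs:free}
Some inscribed regular tetrahedron has three free vertices, and they can be found in $O(n)$ time.
\end{observation}

\begin{proof}
Walk along a great circle from a free point $w_0$ to $-w_0$. Let $w$ be the last point such that the whole arc from $w_0$ to $w$ is free. Either $w=-w_0$, or $w$ is a limit of non-free points, whose antipodes are free. In both cases $-w$ is free as well as $w$.

Extend $w$ to a regular tetrahedron $w,w_1,w_2,w_3$. For each $i$, one of $\pm w_i$ is free, and the same sign works for two values of $i$. So this tetrahedron or its antipodal copy has three free vertices.

Each cap makes one open arc of the great circle non-free, possibly an empty one. The point $w$ is the start of the first such arc that the walk enters, or $-w_0$ if there is none. It is therefore found in one pass over $\mathcal C$.
\end{proof}

\appendix
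\section{Proof of Claim~\ref{cl:numbers}}\label{app}

Let $\theta_1=\arcsin(\sin60\dg\cos12\dg)$. We need the following values, in degrees and rounded to two decimals.
\[
\begin{array}{c|ccc}
\theta & \rho & \Delta(\theta,12\dg) & \Delta(\theta,\alpha)\\ \hline
\theta_0\approx54.74 & 15.79 & & 0\\
\theta_1\approx57.90 & 32.47 & 0 & 7.92\\
63 & 37.42 & 11.26 & 21.84
\end{array}
\]
The function $\Delta$ increases in both arguments, and
\[
\frac{d\chi}{d\theta}=\Bigl(1+\frac{2}{\sin^2\chi}\Bigr)^{1/2},\qquad
\frac{\partial\Delta}{\partial\theta}=2\Bigl(1-\frac{\sin^2\eta}{\cos^2\theta}\Bigr)^{-1/2}.
\]
So on $[\theta_0,63\dg]$ the function $\rho$ is concave in $\theta$ and $\Delta$ is convex in $\theta$. For a constant $k$, the function $\sqrt{k^2+\Delta^2}$ is also convex where $\Delta\ge0$. To show that a convex function is less than a concave one on an interval, it suffices to check the endpoints. Finally, two points whose latitudes and longitudes differ by at most $a$ and $b$, respectively, are at distance at most $\sqrt{a^2+b^2}$.

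\paragraph{(a)}
Since $0\le\Delta\le\Delta(\theta,12\dg)$, we have $\theta\ge\theta_1$. Hence $\rho>32.4\dg$ and $\theta+\rho>90\dg$. As $\alpha+\eta<31.5\dg$, the distances in question are at most $\sqrt{(31.5\dg)^2+\Delta(\theta,12\dg)^2}$. This equals $31.5\dg$ at $\theta_1$ and is less than $33.5\dg$ at $63\dg$. It is thus less than $\rho$ on all of $[\theta_1,63\dg]$.

\paragraph{(b)}
Here $\delta\le\arccos(3\sin12\dg)<51.5\dg$. As $0\le\alpha-\eta<7.5\dg$,
\[
\varepsilon\le E(\theta):=\sqrt{(7.5\dg)^2+\Delta(\theta,\alpha)^2}.
\]
The function $E$ is increasing and convex, with $E(\theta_1)<11\dg$ and $E(63\dg)<23.2\dg$.

Suppose that $\theta\ge\theta_1$. Then $\varepsilon<23.2\dg<\rho$. The inequality $51.5\dg+E(\theta)<2\rho$ holds at $\theta_1$, since $62.5<64.8$, and at $63\dg$, since $74.7<74.8$. So it holds in between, and $\delta+\varepsilon<2\rho$.

Suppose that $\theta\le\theta_1$. Then $\varepsilon<11\dg<\rho$. The inequality $\Delta\ge0$ says that $3\cos^2\eta\le4\sin^2\theta$, so
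\[
\sin^2\delta\le1-9\sin^2\eta\le4-12\cos^2\theta=4\sin^2\chi .
\]
In radians, this gives $\delta-2\chi\le\delta-\sin\delta<0.12$, which is less than $7\dg$. Therefore $\delta+\varepsilon<2\chi+18\dg<2\rho$, where the last step uses $180\dg-\theta_0-2\theta_1>9\dg$. \qed

\end{document}
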